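\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\cD}{\mathbf{D}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\tee}{\mathfrak{t}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\due}{\mathbf{2}}
\newcommand{\tre}{\mathbf{3}}
\newcommand{\fincat}{\mathbf{fdCat}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\DeclareMathOperator{\dia}{dia}
\newcommand{\orth}{\pitchfork}
\newcommand{\horth}{\pitchfork_{\mathrm h}}
\newcommand{\corth}{\pitchfork_{\mathrm c}}
\newcommand{\xto}[1]{\xrightarrow{#1}}

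\newtheoremstyle{reference}{}{}{}{}{\bfseries}{:}{.4em}
  {\thmname{#1}\thmnumber{ #2}\thmnote{ {\normalfont\scshape[#3]}}}
\numberwithin{equation}{section}
\theoremstyle{reference}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\title[Torsion theories and $t$-structures]{Torsion theories and
$t$-structures on triangulated categories and stable derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18A32, 18E40}
\keywords{Factorization system, normal torsion theory, $t$-structure,
triangulated category, stable derivator}

\begin{document}

\begin{abstract}
We give a short, common proof of two theorems of Loregian and Virili:
$t$-structures on a triangulated category are in bijection with its normal
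triangulated torsion theories, and $t$-structures on the base of a stable
derivator are in bijection with its normal derivator torsion theories.
The argument isolates three properties of an orthogonality relation that force
such a bijection, and checks them directly in both settings. For derivators we
lift the $t$-structure, one vertex at a time, instead of lifting the
factorization system. The proof also shows that normality is automatic in both
theorems.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A factorization system $(\E,\M)$ on a pointed category singles out two classes
of objects,
\[
0/\E=\{X\mid (0\to X)\in\E\}\qquad\text{and}\qquad
\M/0=\{X\mid (X\to 0)\in\M\}.
\]
How much of $(\E,\M)$ they remember was studied by Cassidy, H\'ebert and Kelly
\cite{CHK}, and later by Rosick\'y and Tholen \cite{RT}. A class of maps is
\emph{3-for-2} if it contains all of $f$, $g$, $gf$ as soon as it contains two
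of them, and $(\E,\M)$ is a \emph{torsion theory} if both its classes are
3-for-2. On an abelian category, the torsion theories that satisfy a further
condition, called \emph{normality}, correspond to the classical torsion pairs.

Fiorenza and Loregian \cite{FL} proved the analogous statement for stable
$\infty$-categories, where the $t$-structures of \cite{BBD} replace torsion
pairs. Loregian and Virili \cite{LV} then found suitable orthogonality relations
for triangulated categories and for derivators, and obtained a ``Rosetta stone''
in each setting. The purpose of this paper is to prove these two results more
simply. We keep their definitions, which are recalled in \S\ref{sec:tria} and
\S\ref{sec:der}. In \S\ref{sec:tria} we prove:
\begin{quote}
\textbf{Theorem I:} Let $\cD$ be a triangulated category. The assignment
\[
(\E,\M)\longmapsto\big(0/\E,\ \Sigma(\M/0)\big)
\]
is a bijection from normal triangulated torsion theories on $\cD$ to
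$t$-structures on $\cD$. Moreover, every triangulated torsion theory is normal.
\end{quote}
In \S\ref{sec:der} we prove its counterpart for derivators defined on the
2-category $\fincat$ of finite directed categories:
\begin{quote}
\textbf{Theorem II:} Let $\D\colon\fincat^\opp\to\CAT$ be a stable derivator.
The assignment
\[
(\bE,\bM)\longmapsto\big(0/\bE(\uno),\ \Sigma(\bM(\uno)/0)\big)
\]
is a bijection from normal derivator torsion theories on $\D$ to $t$-structures
on $\D(\uno)$. Moreover, every derivator torsion theory is normal.
\end{quote}
The bijections are \cite[Thms.~2.11 and 4.8]{LV}. The last sentence of each
statement is not in that paper, where normality is a hypothesis.

The original proof of Theorem I relies on homotopy cartesian squares, good
morphisms of triangles and the $3\times3$ lemma. For Theorem II it goes on to
compare the two orthogonality relations, to resolve the objects of $\D(\tre)$,
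to show that composition is fully faithful on factorizations, and to encode
factorization systems as coreflections of $\D(\due)$. Orthogonality and these
coreflections are then lifted to each $\D(I)$ by two separate inductions
\cite[Lemmas~3.7, 3.10, 3.11, 4.2--4.4 and Thm.~4.5]{LV}.

None of these steps occurs here. They are replaced by three observations.
\begin{itemize}
\item The bijection depends on only three properties of the orthogonality
relation (Definition~\ref{def:adm}), two of which concern maps into or out of
$0$. So one argument serves both theorems, and the two relations never have to
be compared.
\item A map can be factored by choosing one triangle and adding a correction
term (Lemma~\ref{lem:fact}). As a result, Theorem I does not even require the
octahedral axiom.
\item A $t$-structure is easier to lift than a factorization system. A single
pass through the objects of $I$ produces the truncation triangles in $\D(I)$
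and proves the orthogonality axiom as well (Proposition~\ref{prop:lift}). The
case $I=\due$ then reduces coherent orthogonality to the Five Lemma.
\end{itemize}
We use no result of \cite{LV}. Its longer route gives more along the way, since
it lifts arbitrary triangulated factorization systems. We do not reprove that,
nor the separate description of factorization systems as algebras for the
squaring monad in \cite[\S\S5--6]{LV}.

Several ingredients have earlier sources. The classes $\E_\tee,\M_\tee$ and the
middle object of the factorization are those of \cite{FL,LV}, and go back to
\cite{CHK}. The exchange of $0\to X$ with $X\to0$ is the ``Sator lemma'' of
\cite{FL}, and our two uniqueness arguments end, as in \cite{LV}, by noting that
nested orthogonal pairs coincide. Normality is removed by the Wakamatsu-type
argument with which Keller and Vossieck characterize aisles \cite{KV}; compare
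\cite[Prop.~1.2.1.16]{HA} and, for derivators, \cite[Thm.~A]{V}. The pointwise
lifting of $t$-structures is due to Saor\'in, \v{S}\v{t}ov\'i\v{c}ek and Virili
\cite[Thm.~A]{SSV}, who treat all small shapes. Our direct proof for finite
directed shapes is a form of the gluing construction of \cite[\S1.4]{BBD}; see
also \cite[Lemma~2.1]{CP}.

The closest later work we know is that of Xu, Zhang and Zhu
\cite[Thm.~3.1]{XZZ}. They give a short proof of a bijection between
$t$-structures $(\cU,\Sigma\cV)$ and factorization systems of a different kind.
Their orthogonality relation is stronger than that of \cite{LV}, and their
classes consist of the maps with cone in $\cU$ and in $\cV$, respectively. The
second class is not 3-for-2 unless $\Sigma\cV=\cV$, as one sees from
$0\to V\to0$. Their theorem therefore classifies different objects from those of
Theorems I and II.

\medskip
\noindent\textbf{Notation and terminology.}
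Subcategories are full. ``Triangle'' means distinguished triangle, and in a
triangle $R\to X\xto{f}Y\to\Sigma R$ we call $R$ a \emph{fibre} and $\Sigma R$ a
\emph{cone} of $f$. For a class $\mathcal X$ of objects, $\mathcal X^\perp$
(resp., ${}^\perp\mathcal X$) consists of the objects admitting no nonzero map
from (resp., to) an object of $\mathcal X$. Both are closed under extensions. We
write $\uno=\{0\}$, $\due=\{0<1\}$ and $\tre=\{0<1<2\}$, so that $\cD^\due$ is
the category of arrows of $\cD$.

\section{Torsion theories for an orthogonality relation}\label{sec:core}

In this section and the next, $\cD$ denotes an arbitrary triangulated category
and $\Sigma$ its suspension.

\subsection{The two classes of a \texorpdfstring{$t$}{t}-structure}

\begin{definition}[$t$-structure]
A \emph{$t$-structure} is a pair $\tee=(\cU,\Sigma\cV)$, where $\cU$ and $\cV$
are subcategories closed under isomorphisms such that $\cD(\cU,\cV)=0$,
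$\Sigma\cU\subseteq\cU$, $\Sigma^{-1}\cV\subseteq\cV$, and each object $X$ has a
\emph{truncation triangle}
\[
X^{\le0}\xto{\sigma_X}X\xto{\rho_X}X^{\ge1}\xto{\delta_X}\Sigma X^{\le0},
\qquad X^{\le0}\in\cU,\quad X^{\ge1}\in\cV.
\]
\end{definition}

The long exact sequences of any such triangle show that $\cD(U,\sigma_X)$ and
$\cD(\rho_X,V)$ are bijective for $U\in\cU$ and $V\in\cV$. Hence $(-)^{\le0}$ is
a coreflection onto $\cU$, $(-)^{\ge1}$ is a reflection onto $\cV$, and
$\cU={}^\perp\cV$, $\cV=\cU^\perp$ (see \cite[\S1.3]{BBD}). We put
\begin{align*}
\E_\tee&=\{f\mid f^{\ge1}\text{ is invertible}\}
        =\{f\mid \cD(f,V)\text{ is bijective for all }V\in\cV\},\\
\M_\tee&=\{f\mid f^{\le0}\text{ is invertible}\}
        =\{f\mid \cD(U,f)\text{ is bijective for all }U\in\cU\}.
\end{align*}
Both classes are 3-for-2. In any truncation triangle the first map is in
$\M_\tee$ and the second is in $\E_\tee$. Furthermore,
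\begin{equation}\label{eq:recover}
0/\E_\tee={}^\perp\cV=\cU\qquad\text{and}\qquad \M_\tee/0=\cU^\perp=\cV.
\end{equation}

\begin{lemma}[factorization]\label{lem:fact}
Every map $f\colon X\to Y$ can be written as $f=me$ with $e\in\E_\tee$ and
$m\in\M_\tee$.
\end{lemma}
\begin{proof}
Complete $\delta_Yf^{\ge1}$ to a triangle, and choose $m$ so as to obtain a
morphism of triangles
\[
\xymatrix@C=35pt{
Y^{\le0}\ar[r]^{s}\ar@{=}[d]&P\ar[r]^{r}\ar@{.>}[d]^{m}&
X^{\ge1}\ar[r]^{\delta_Yf^{\ge1}}\ar[d]^{f^{\ge1}}&\Sigma Y^{\le0}\ar@{=}[d]\\
Y^{\le0}\ar[r]_{\sigma_Y}&Y\ar[r]_{\rho_Y}&Y^{\ge1}\ar[r]_{\delta_Y}&
\Sigma Y^{\le0}.}
\]
Since $\delta_Yf^{\ge1}\rho_X=\delta_Y\rho_Yf=0$, we have $\rho_X=re'$ for some
$e'\colon X\to P$. Then $\rho_Y(f-me')=f^{\ge1}(\rho_X-re')=0$, so
$f-me'=\sigma_Yh$ for some $h\colon X\to Y^{\le0}$. The map $e=e'+sh$ satisfies
$me=f$ and $re=\rho_X$. The top row is a truncation triangle, so $r\in\E_\tee$
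and $s\in\M_\tee$. By 3-for-2, the equalities $re=\rho_X$ and $ms=\sigma_Y$ give
$e\in\E_\tee$ and $m\in\M_\tee$.
\end{proof}

\subsection{Torsion theories are \texorpdfstring{$t$}{t}-structures}

Let $\orth$ be a binary relation on the maps of $\cD$ that is invariant under
isomorphisms in $\cD^\due$. We write
$\E^{\orth}=\{m\mid e\orth m\text{ for all }e\in\E\}$, and dually
${}^{\orth}\M$.

\begin{definition}[torsion theory]\label{def:tth}
A \emph{$\orth$-torsion theory} is a pair $(\E,\M)$ of 3-for-2 classes such that
$\E={}^{\orth}\M$, $\M=\E^{\orth}$, and every map has a \emph{factorization}
$me$ with $e\in\E$, $m\in\M$. It is \emph{left normal} if, for each
factorization $X\xto{e}T\to0$ and each fibre $R$ of $e$, the map $R\to0$ is in
$\E$. It is \emph{right normal} if, for each factorization $0\to S\xto{m}X$ and
each cone $C$ of $m$, the map $0\to C$ is in $\M$.
\end{definition}

\begin{definition}[admissible relation]\label{def:adm}
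We call $\orth$ \emph{admissible} if the following hold for all objects $U,V$,
all maps $f$ and all $t$-structures $\tee$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} if $f\orth(V\to0)$ then $\cD(f,V)$ is bijective, and if
$(0\to U)\orth f$ then $\cD(U,f)$ is bijective;
\item\label{A2} if $(U\to0)\orth(0\to V)$ then $\cD(\Sigma U,V)=0$;
\item\label{A3} $e\orth m$ for all $e\in\E_\tee$ and $m\in\M_\tee$.
\end{enumerate}
\end{definition}

\begin{remark}[nested pairs coincide]\label{rem:nested}
If two $\orth$-torsion theories satisfy $\E\subseteq\E'$ and $\M\subseteq\M'$,
then they are equal, since taking orthogonals reverses both inclusions.
\end{remark}

\begin{theorem}\label{thm:core}
Let $\orth$ be admissible. Then $\tee\mapsto(\E_\tee,\M_\tee)$ is a bijection
from $t$-structures to $\orth$-torsion theories, with inverse
$(\E,\M)\mapsto(0/\E,\Sigma(\M/0))$. Every $\orth$-torsion theory is left and
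right normal.
\end{theorem}
\begin{proof}
Let $\tee=(\cU,\Sigma\cV)$ be a $t$-structure. By \ref{A3},
$\E_\tee\subseteq{}^{\orth}\M_\tee$. The converse inclusion follows from
\ref{A1}, because $\M_\tee$ contains $V\to0$ for all $V\in\cV$. Dually,
$\M_\tee=\E_\tee^{\orth}$. With Lemma~\ref{lem:fact}, this shows that
$(\E_\tee,\M_\tee)$ is a $\orth$-torsion theory, and \eqref{eq:recover} recovers
$\tee$ from it. In a factorization $X\xto{e}T\to0$ we have $T\in\cV$ and
$e\in\E_\tee$. So $e$ is a reflection of $X$ onto $\cV$, any fibre $R$ of $e$ is
isomorphic to $X^{\le0}$, and $R\to0$ is in $\E_\tee$. This is left normality,
and right normality is dual.

It remains to show that every $\orth$-torsion theory $(\E,\M)$ has the form
$(\E_\tee,\M_\tee)$. Put $\cU=0/\E$ and $\cV=\M/0$. By \ref{A1},
\begin{equation}\label{eq:local}
\cD(e,V)\text{ and }\cD(U,m)\text{ are bijective for }
e\in\E,\ m\in\M,\ U\in\cU,\ V\in\cV.
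\end{equation}
Factoring $\id_0=me$ and applying 3-for-2 to $e\,\id_0=e$ and $\id_0\,m=m$, we
see that $\id_0\in\E\cap\M$. By 3-for-2 again, each of the two classes contains
$0\to X$ if and only if it contains $X\to0$. We now check that
$\tee=(\cU,\Sigma\cV)$ is a $t$-structure.

\emph{Orthogonality.} Taking $e=(0\to U)$ in \eqref{eq:local} gives
$\cD(\cU,\cV)=0$. Conversely, let $X\in{}^\perp\cV$ and take a factorization
$X\to T\to0$. Then $T\in\cV$ and $\cD(T,T)\cong\cD(X,T)=0$. So $T=0$, the map
$X\to0$ is in $\E$, and $X\in\cU$. Thus $\cU={}^\perp\cV$, and dually
$\cV=\cU^\perp$.

\emph{Shifts.} For $U\in\cU$ and $V\in\cV$ we have $(U\to0)\in\E$ and
$(0\to V)\in\M$, so $\cD(\Sigma U,V)=0$ by \ref{A2}. Hence
$\Sigma\cU\subseteq\cU$ and $\Sigma^{-1}\cV\subseteq\cV$.

\emph{Truncations.} Take a factorization $X\xto{e}T\to0$, so that $T\in\cV$, and
a triangle $R\to X\xto{e}T\to\Sigma R$. We need $R\in\cU$. This is immediate if
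$(\E,\M)$ is assumed left normal. In general, for $V\in\cV$ consider the exact
sequence
\[
\cD(T,V)\xto{\ \cong\ }\cD(X,V)\to\cD(R,V)\to\cD(T,\Sigma V)\to\cD(X,\Sigma V).
\]
It suffices to show that the last map is injective. Let $g\colon T\to\Sigma V$
satisfy $ge=0$, and form a triangle $V\to W\xto{p}T\xto{g}\Sigma V$. Then
$W\in\cU^\perp=\cV$, and $e=pe'$ for some $e'\colon X\to W$. By
\eqref{eq:local} we can write $e'=qe$, and then $pqe=e$ forces $pq=\id_T$. So
$g=gpq=0$.

Thus $\tee$ is a $t$-structure, and \eqref{eq:local} says that
$\E\subseteq\E_\tee$ and $\M\subseteq\M_\tee$. Remark~\ref{rem:nested} gives
equality.
\end{proof}

\section{The Rosetta stone for triangulated categories}\label{sec:tria}

We first recall the definitions of \cite[\S1]{LV}.

\begin{definition}[homotopy orthogonality]
Given triangles
\[
E_0\xto{e}E_1\xto{\alpha_e}C_e\xto{\beta_e}\Sigma E_0
\qquad\text{and}\qquad
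M_0\xto{m}M_1\xto{\alpha_m}C_m\xto{\beta_m}\Sigma M_0,
\]
one writes $e\horth m$ when
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $(\Sigma^{-1}\beta_m)\varphi\alpha_e=0$ for every
$\varphi\colon C_e\to\Sigma^{-1}C_m$;
\item\label{H2} the only $\varphi\colon C_e\to C_m$ with
$\beta_m\varphi\alpha_e=0$ is $\varphi=0$.
\end{enumerate}
A \emph{triangulated torsion theory} is a $\horth$-torsion theory $(\E,\M)$ with
$\Sigma\E\subseteq\E$. It is \emph{normal} if it is left normal.
\end{definition}

An isomorphism of arrows extends to an isomorphism of triangles. So $\horth$ is
independent of the chosen triangles and invariant under isomorphisms in
$\cD^\due$.

\begin{proposition}\label{prop:hadm}
Homotopy orthogonality is admissible.
\end{proposition}
\begin{proof}
\ref{A1} Consider the exact sequences
\begin{gather*}
\cD(C_e,V)\to\cD(E_1,V)\to\cD(E_0,V)\to\cD(C_e,\Sigma V)\to\cD(E_1,\Sigma V),\\
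\cD(U,\Sigma^{-1}C_m)\to\cD(U,M_0)\to\cD(U,M_1)\to\cD(U,C_m)\to\cD(U,\Sigma M_0).
\end{gather*}
If $m=(V\to0)$, then $\beta_m$ is invertible, and \ref{H1} and \ref{H2} say that
the upper sequence starts with a zero map and ends with an injection. So
$\cD(e,V)$ is bijective, as was observed in \cite[Rem.~1.5]{LV}. If
$e=(0\to U)$, then $\alpha_e$ is invertible and the same applies to the lower
sequence.

\ref{A2} For $e=(U\to0)$ and $m=(0\to V)$ we have $C_e=\Sigma U$, $C_m=V$ and
$\alpha_e=0$. So \ref{H2} says that $\cD(\Sigma U,V)=0$.

\ref{A3} Let $\tee=(\cU,\Sigma\cV)$, $e\in\E_\tee$ and $m\in\M_\tee$. For
$V\in\cV$, both $\cD(e,V)$ and $\cD(\Sigma e,V)\cong\cD(e,\Sigma^{-1}V)$ are
bijective, so $\cD(C_e,V)=0$. Thus $C_e\in\cU$, and dually
$\Sigma^{-1}C_m\in\cV$. This gives \ref{H1}.

For \ref{H2}, suppose that $\beta_m\varphi\alpha_e=0$, so that
$\varphi\alpha_e=\alpha_mb$ for some $b\colon E_1\to M_1$. Since $m\in\M_\tee$,
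the map $b\sigma_{E_1}$ factors through $m$. Hence
$\varphi\alpha_e\sigma_{E_1}=0$, and $\varphi\alpha_e=g\rho_{E_1}$ for some
$g\colon E_1^{\ge1}\to C_m$. Now
\[
g\,e^{\ge1}\rho_{E_0}=g\rho_{E_1}e=\varphi\alpha_ee=0,
\]
so $ge^{\ge1}$ factors through an element of $\cD(\Sigma E_0^{\le0},C_m)=0$.
As $e^{\ge1}$ is invertible, $g=0$. Therefore $\varphi\alpha_e=0$, and
$\varphi=(\Sigma h)\beta_e$ for some $h\colon E_0\to\Sigma^{-1}C_m$. Since
$e\in\E_\tee$, the map $h$ factors through $e$, and $(\Sigma e)\beta_e=0$ gives
$\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem I]
By Proposition~\ref{prop:hadm}, Theorem~\ref{thm:core} applies to $\horth$. Each
$\horth$-torsion theory is thus left normal and of the form
$(\E_\tee,\M_\tee)$, and $\Sigma\E_\tee\subseteq\E_\tee$ because
$\Sigma^{-1}\cV\subseteq\cV$. So $\horth$-torsion theories, triangulated torsion
theories and normal triangulated torsion theories are the same, and
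Theorem~\ref{thm:core} gives the stated bijection.
\end{proof}

\section{\texorpdfstring{$t$}{t}-structures and coherent diagrams}

A category is \emph{finite directed} if it has finitely many morphisms and no
cycles of non-identity morphisms. Equivalently, it is finite and its objects can
be numbered $1,\dots,n$ so that every non-identity morphism $i\to j$ has $i<j$.

\begin{setting}
From now on $\D\colon\fincat^\opp\to\CAT$ is a stable derivator. As in
\cite{LV}, this is meant in the sense of \cite{Groth}, which includes being
strong. We view an object $i\in I$ as a functor $\uno\to I$ and write
$X_i=i^*X$. We use the following standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Each $\D(I)$ is triangulated, each restriction functor $u^*$ and
its adjoints $u_!\dashv u^*\dashv u_*$ are exact, and each $\D(-\times I)$ is a
stable derivator \cite[\S4, in particular Thm.~4.16 and Cor.~4.19]{Groth}.
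\item\label{D2} A map $f$ in $\D(I)$ is invertible if and only if every $f_i$
is. This is axiom (Der2).
\item\label{D3} For $A\in\D(\uno)$ we have
$(i_!A)_j\cong\bigoplus_{I(i,j)}A$ and $(i_*A)_j\cong\bigoplus_{I(j,i)}A$, and
the unit $A\to(i_!A)_i$ is invertible. This is axiom (Der4) for
$i\colon\uno\to I$, together with (Der1) and $I(i,i)=\{\id_i\}$.
\item\label{D4} The functor $\dia\colon\D(\due\times I)\to\D(I)^\due$, which
sends $X$ to its underlying map $X_0\to X_1$, is full and essentially
surjective. This is the meaning of ``strong''.
\end{enumerate}
\end{setting}

\subsection{Lifting \texorpdfstring{$t$}{t}-structures}

Given a $t$-structure $\tee=(\cU,\Sigma\cV)$ on $\D(\uno)$ and $I\in\fincat$,
let $\cU_I$ (resp., $\cV_I$) consist of those $X\in\D(I)$ with $X_i\in\cU$
(resp., $X_i\in\cV$) for all $i\in I$.

\begin{proposition}[one vertex at a time]\label{prop:lift}
The pair $\tee_I=(\cU_I,\Sigma\cV_I)$ is a $t$-structure on $\D(I)$. A map $f$
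lies in $\E_{\tee_I}$ (resp., $\M_{\tee_I}$) if and only if every $f_i$ lies in
$\E_\tee$ (resp., $\M_\tee$).
\end{proposition}
\begin{proof}
The conditions on shifts are checked pointwise. Number the objects of $I$ as
above, and put $\cW=\cU_I\cap{}^\perp\cV_I$. This class is closed under
extensions. By \ref{D3} and adjunction, it contains $k_!A$ for all $k\in I$ and
$A\in\cU$. Given $X\in\D(I)$, we construct for $k=0,\dots,n$ a triangle
\[
K^k\to X\to Y^k\to\Sigma K^k
\quad\text{with } K^k\in\cW\text{ and }Y^k_j\in\cV\text{ for all }j\le k.
\]
Start with $K^0=0$ and $Y^0=X$. For $k\ge1$, let $A=(Y^{k-1}_k)^{\le0}$, and let
$Y^k$ be a cone of the map $k_!A\to Y^{k-1}$ adjoint to
$\sigma\colon A\to Y^{k-1}_k$. By \ref{D3}, $Y^k_j\cong Y^{k-1}_j\in\cV$ for
$j<k$, and $Y^k_k\cong(Y^{k-1}_k)^{\ge1}\in\cV$. By the octahedral axiom, a
fibre $K^k$ of $X\to Y^{k-1}\to Y^k$ fits in a triangle
$K^{k-1}\to K^k\to k_!A\to\Sigma K^{k-1}$, so $K^k\in\cW$.

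For $k=n$ we have $K^n\in\cU_I$ and $Y^n\in\cV_I$, which is a truncation
triangle for $X$. If $X\in\cU_I$, then each $Y^n_j$ is an extension of
$\Sigma K^n_j$ by $X_j$, so it lies in $\cU\cap\cV=0$. By \ref{D2},
$X\cong K^n\in{}^\perp\cV_I$. Hence $\D(I)(\cU_I,\cV_I)=0$, and $\tee_I$ is a
$t$-structure.

Each $i^*$ sends truncation triangles to truncation triangles, so
$(f^{\ge1})_i\cong(f_i)^{\ge1}$ and $(f^{\le0})_i\cong(f_i)^{\le0}$. The last
assertion follows from \ref{D2}.
\end{proof}

\subsection{Coherent orthogonality is admissible}

Let $\pt\colon\due\to\uno$ be the unique functor. The adjunctions
$0\dashv\pt\dashv1$ induce adjunctions $1^*\dashv\pt^*\dashv0^*$ between
$\D(\due\times I)$ and $\D(I)$. The unit $\eta_X\colon X\to\pt^*X_1$ has
components $(\dia X,\id)$, and the counit $\varepsilon_Y\colon\pt^*Y_0\to Y$ has
components $(\id,\dia Y)$. The following is \cite[Def.~3.8]{LV}.

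\begin{definition}[coherent orthogonality]
For $X,Y\in\D(\due\times I)$, one writes $X\corth Y$ when the map
\[
\D(I)(X_1,Y_0)\longrightarrow\D(\due\times I)(X,Y),\qquad
a\longmapsto\varepsilon_Y\circ\pt^*a\circ\eta_X,
\]
is bijective.
\end{definition}

Let us abbreviate all hom-groups by $[-,-]$. The maps
$a\mapsto\varepsilon_Y\circ\pt^*a$ and $a\mapsto\pt^*a\circ\eta_X$ are
adjunction bijections, so
\begin{equation}\label{eq:corth}
X\corth Y\iff[\eta_X,Y]\text{ is bijective}
\iff[X,\varepsilon_Y]\text{ is bijective}.
\end{equation}
By \ref{D4} and \ref{D2}, an isomorphism $\dia X\cong\dia Y$ lifts to an
isomorphism $X\cong Y$, and $\dia$ is bijective on isomorphism classes. We can
therefore regard $\corth$ as an isomorphism-invariant relation on the maps of
$\D(I)$, which may be tested on any lifts.

\begin{proposition}\label{prop:cadm}
Coherent orthogonality is an admissible relation on each $\D(I)$.
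\end{proposition}
\begin{proof}
Replacing $\D$ by $\D(-\times I)$, we may assume that $I=\uno$. By \ref{D3},
$0_*V$ lifts $V\to0$ and $1_!U$ lifts $0\to U$.

\ref{A1} By adjunction, $[\eta_X,0_*V]\cong[\dia X,V]$ and
$[1_!U,\varepsilon_Y]\cong[U,\dia Y]$. Now use \eqref{eq:corth}.

\ref{A2} A cone $X$ of the counit $1_!U\to\pt^*U$ lifts $U\to0$. Let $Y=1_!V$
and suppose that $X\corth Y$. In the exact sequence
\[
[\pt^*\Sigma U,Y]\to[1_!\Sigma U,Y]\to[X,Y]
\]
the outer terms are $[\Sigma U,Y_0]=0$ and $[X_1,Y_0]=0$. The middle term is
$[\Sigma U,V]$.

\ref{A3} Let $\dia X\in\E_\tee$ and $\dia Y\in\M_\tee$. Truncating $Y$ with
respect to the $t$-structure $\tee_\due$ of Proposition~\ref{prop:lift} gives
\[
\Sigma^{-1}Y^{\ge1}\to Y^{\le0}\to Y\to Y^{\ge1}\to\Sigma Y^{\le0}.
\]
By \eqref{eq:corth} and the Five Lemma, it suffices to show that $[\eta_X,Z]$ is
bijective when $Z$ is one of the four outer terms. The components of $\eta_X$
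lie in $\E_\tee$, so $\eta_X\in\E_{\tee_\due}$. This settles $Y^{\ge1}$ and
$\Sigma^{-1}Y^{\ge1}$, which lie in $\cV_\due$. Next,
$\dia(Y^{\le0})\cong(\dia Y)^{\le0}$ is invertible, so $Y^{\le0}$ and
$\Sigma Y^{\le0}$ are isomorphic to objects of the form $\pt^*A$. For these,
$[\eta_X,\pt^*A]\cong[1^*\eta_X,A]$ is bijective because $1^*\eta_X=\id$.
\end{proof}

\section{The Rosetta stone for stable derivators}\label{sec:der}

For $Z\in\D(\tre\times I)$, let $Z_{(0,1)}$, $Z_{(1,2)}$ and $Z_{(0,2)}$ be its
three edges, which are objects of $\D(\due\times I)$. We denote by
$F,C\colon\D(\due\times I)\to\D(I)$ the fibre and cone functors of
\cite[\S3.3]{Groth}, also written $0^!$ and $1^?$. By the construction of the
triangulation, $FX$ is a fibre and $CX$ a cone of $\dia X$. The next definition
collects \cite[Defs.~3.13, 3.18 and 4.7]{LV}.

\begin{definition}[derivator torsion theory]\label{def:dtth}
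A \emph{derivator torsion theory} $(\bE,\bM)$ consists of subcategories
$\bE(I),\bM(I)\subseteq\D(\due\times I)$, stable under restriction along all
functors $J\to I$ in $\fincat$, such that for every $I$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\bE(I)={}^{\corth}\bM(I)$ and $\bM(I)=\bE(I)^{\corth}$;
\item\label{T2} each $X\in\D(\due\times I)$ has a \emph{coherent factorization},
that is, an object $Z\in\D(\tre\times I)$ with $Z_{(0,2)}\cong X$,
$Z_{(0,1)}\in\bE(I)$ and $Z_{(1,2)}\in\bM(I)$;
\item\label{T3} if $\bE(I)$ contains two edges of an object of
$\D(\tre\times I)$ then it contains the third, and likewise for $\bM(I)$.
\end{enumerate}
It is \emph{normal} if, for all $I$ and $A\in\D(I)$, we have
$0_*FZ_{(0,1)}\in\bE(I)$ for each coherent factorization $Z$ of $0_*A$, and
$1_!CZ_{(1,2)}\in\bM(I)$ for each coherent factorization $Z$ of
$1_!A$.\footnote{In \cite[Def.~4.7]{LV} the requirement that $Z$ be a
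factorization is left implicit, and $\bE(I)$ is printed for $\bM(I)$ in the
second, dual, condition. Remark~\ref{rem:variant} covers the other formulation
given there.}
\end{definition}

\begin{lemma}[passing to underlying maps]\label{lem:dict}
For fixed $I$, taking preimages under $\dia$ is a bijection from
$\corth$-torsion theories on $\D(I)$ to pairs $(\bE(I),\bM(I))$ satisfying
\ref{T1}--\ref{T3}.
\end{lemma}
\begin{proof}
All the classes involved are closed under isomorphisms, and $\dia$ is bijective
on isomorphism classes. The edges of any $Z\in\D(\tre\times I)$ have underlying
maps of the form $f$, $g$, $gf$. So \ref{T1}--\ref{T3} translate into the
conditions of Definition~\ref{def:tth}, provided that every diagram
$A\xto{f}B\xto{g}B'$ in $\D(I)$ is isomorphic to one that underlies some $Z$.

To find $Z$, we may assume by \ref{D4} that $g=\dia Y$. Then $f\colon A\to Y_0$
is the $0$-component of its adjoint map $\pt^*A\to Y$. Apply \ref{D4} again to
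lift this map to $Q\in\D(\due\times\due\times I)$, with the new coordinate
first. The restriction of $Q$ to $(0,0)<(1,0)<(1,1)$ is the required $Z$.
\end{proof}

\begin{proof}[Proof of Theorem II]
By Proposition~\ref{prop:cadm}, Theorem~\ref{thm:core} applies to $\corth$ on
each $\D(I)$. Given a $t$-structure $\tee$ on $\D(\uno)$, put
\[
\bE_\tee(I)=\{X\mid\dia X\in\E_{\tee_I}\}\qquad\text{and}\qquad
\bM_\tee(I)=\{X\mid\dia X\in\M_{\tee_I}\}.
\]
By Proposition~\ref{prop:lift}, membership in these classes is a pointwise
condition on $I$, so they are stable under restriction. By
Theorem~\ref{thm:core} and Lemma~\ref{lem:dict} they satisfy \ref{T1}--\ref{T3}.
The two normality conditions hold because $(\E_{\tee_I},\M_{\tee_I})$ is left
and right normal. So $(\bE_\tee,\bM_\tee)$ is a normal derivator torsion theory,
and by \eqref{eq:recover} the assignment in the statement sends it to $\tee$.

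Now let $(\bE,\bM)$ be any derivator torsion theory. By Lemma~\ref{lem:dict} and
Theorem~\ref{thm:core}, the pair $\tee=(0/\bE(\uno),\Sigma(\bM(\uno)/0))$ is a
$t$-structure, and $(\bE,\bM)$ agrees with $(\bE_\tee,\bM_\tee)$ at $\uno$.
Restricting along each $i\colon\uno\to I$ gives $\bE(I)\subseteq\bE_\tee(I)$ and
$\bM(I)\subseteq\bM_\tee(I)$. By Remark~\ref{rem:nested} these are equalities.
So $(\bE,\bM)$ is normal and is determined by $\tee$.
\end{proof}

\begin{remark}\label{rem:variant}
Normal derivator torsion theories are also described in \cite[\S4.2]{LV} as the
restriction-stable pairs satisfying \ref{T1} and \ref{T2} whose underlying
classes form a normal triangulated torsion theory on every $\D(I)$. This gives
the same notion. Indeed, such a pair satisfies \ref{T3}, so it is some
$(\bE_\tee,\bM_\tee)$. Conversely, each $(\E_{\tee_I},\M_{\tee_I})$ is a normal
triangulated torsion theory by \S\ref{sec:tria}.
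\end{remark}

\begin{thebibliography}{CHK85}

\bibitem[BBD82]{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem[CHK85]{CHK}
C.~Cassidy, M.~H\'ebert and G.~M. Kelly, \emph{Reflective subcategories,
localizations and factorization systems}, J. Austral. Math. Soc. Ser. A
\textbf{38} (1985), 287--329.

\bibitem[CP10]{CP}
J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions}, Adv. Theor.
Math. Phys. \textbf{14} (2010); arXiv:0902.0323.

\bibitem[FL16]{FL}
D.~Fiorenza and F.~Loregian, \emph{$t$-structures are normal torsion theories},
Appl. Categ. Structures \textbf{24} (2016); arXiv:1408.7003.

\bibitem[Gro13]{Groth}
M.~Groth, \emph{Derivators, pointed derivators and stable derivators}, Algebr.
Geom. Topol. \textbf{13} (2013), 313--374.

\bibitem[KV88]{KV}
B.~Keller and D.~Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math.
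Belg. S\'er. A \textbf{40} (1988), 239--253.

\bibitem[LV17]{LV}
F.~Loregian and S.~Virili, \emph{Factorization systems on (stable) derivators},
arXiv:1705.08565. All numbering and comparisons refer to this text. See also
their \emph{Triangulated factorization systems and $t$-structures}, J. Algebra
\textbf{550} (2020).

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[RT07]{RT}
J.~Rosick\'y and W.~Tholen, \emph{Factorization, fibration and torsion},
J. Homotopy Relat. Struct. \textbf{2} (2007); arXiv:0801.0063.

\bibitem[S\v{S}V17]{SSV}
M.~Saor\'in, J.~\v{S}\v{t}ov\'i\v{c}ek and S.~Virili, \emph{$t$-Structures on
stable derivators and Grothendieck hearts}, arXiv:1708.07540.

\bibitem[Vir18]{V}
S.~Virili, \emph{Morita theory for stable derivators}, arXiv:1807.01505.

\bibitem[XZZ25]{XZZ}
Y.~Xu, H.~Zhang and Z.~Zhu, \emph{Extriangulated factorization systems,
$s$-torsion pairs and recollements}, arXiv:2507.04220.

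\end{thebibliography}

\end{document}
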